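\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\Levalg}{\mathrm{LevAlg}}
\newcommand{\GrAlg}{\mathrm{GrAlg}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Z}{\mathfrak{Z}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{Singularities of families of height three level algebras}
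\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Levalg(H)$ be the scheme parametrizing the graded Artinian level quotients of $k[x,y,z]$ with Hilbert function $H=(1,3,\ldots,t)$. When the type $t$ is one, this scheme is smooth and irreducible. Boij and Iarrobino showed that in higher type it can be reducible.

We prove that in every type $t\ge 2$, and outside characteristic two, these schemes satisfy Murphy's law up to the addition of squares. Given arbitrary polynomials $g_1,\ldots,g_r$ over $\ZZ$ or over a number field, some $\Levalg(H)$ is locally defined, up to a smooth factor, by equations $g_1+q_1=\cdots=g_r+q_r=0$, where the $q_i$ are sums of squares in disjoint sets of new variables (Theorem~\ref{mainthm}). In particular every hypersurface singularity over $\overline{\mathbb Q}$ occurs up to stable equivalence, at a point where $\Levalg(H)$ is normal and factorial. Every singularity of finite type over $\ZZ[1/2]$ occurs, with no squares added, on a stratum of constant tangent space dimension.

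The proof compares $\Levalg(H)$ with a space of plane curves with marked intersection points (Theorem~\ref{modelthm}). The comparison also gives, already in type two, Betti strata with arbitrarily many generically smooth components, and generically smooth components that are not rationally connected (Theorem~\ref{compthm}).
\end{abstract}

\section{Introduction}
Section~\ref{sec1.1} recalls earlier work. Section~\ref{sec1.2} contains a lemma on systems of equations perturbed by squares. Section~\ref{sec1.3} defines the scheme $\Levalg(H)$ and parametrizes part of it by weighted sets of points. The results are described in Section~\ref{sec1.4}.

Throughout, $k$ is an algebraically closed field, and $R$ is the polynomial ring in $x,y,z$ over the base ring in use. A graded Artinian quotient $A=R/I=A_0\oplus\cdots\oplus A_j$ over a field, with $A_j\ne0$, is \emph{level} if its socle is $A_j$. Its Hilbert function is $H=(h_0,\ldots,h_j)$, where $h_i=\dim A_i$, and its \emph{type} is $t=h_j$. All the algebras that we construct have $h_1=3$.

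\subsection{Level algebras and Murphy's law.}\label{sec1.1}
In two variables, the family of level algebras with a given Hilbert function is smooth and irreducible \cite{Ia,ChGe}. So is the family of Gorenstein algebras, those of type one, in three variables \cite{Di,Kl1}. Both cases have a structure theorem for the defining ideals. The first case without one is type two in three variables.

M.~Boij and A.~Iarrobino \cite{BI} found that $\Levalg(H)$ has two components for $H=(1,3,4,4)$ and for $H=(1,3,6,8,9,3)$, and that the number of components is unbounded in type three. J.-O.~Kleppe \cite{Kl2} gave reducible examples of type two. These results show that $\Levalg(H)$ can be singular, but not how singular it can be.

R.~Vakil \cite{Va} says that a class of moduli spaces satisfies \emph{Murphy's law} if every singularity of finite type over $\ZZ$ occurs on it, up to smooth factors. His examples rest on the universality theorem of N.~Mn\"ev for configurations of points and lines \cite{Mn,LV}. D.~Erman \cite{Er} deduced the law for families of graded Artinian algebras when the number of variables is unrestricted. J.~Jelisiejew obtained its equicharacteristic form for graded Artinian algebras in five variables \cite[Theorem 5.1]{Je1}, and a form up to retraction for the Hilbert scheme of points of $\Af^{16}$ \cite{Je2}. The graded examples come from truncating the coordinate rings of projective schemes whose Hilbert schemes are badly singular. This method gives nothing in three variables, since the Hilbert schemes of $\PP^2$ are smooth. We know of no published universality theorem for graded algebras in three variables. See \cite{Je3} for a survey of related open problems.

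\subsection{Adding squares to a system of equations.}\label{sec1.2}
A \emph{germ} is a scheme $X$ of finite type over $\ZZ$ with a marked point in $X(k)$. Following \cite{Va}, two germs have the same \emph{singularity type} if they are joined by a chain of morphisms of germs, in either direction, each smooth at the marked point. We freely shrink a germ around its marked point.

\begin{definition}\label{suspdef}
A \emph{system} is a germ $(T,o)$, smooth over $\ZZ[1/2]$, with functions $g_1,\ldots,g_r$ that vanish at $o$. Its \emph{suspension of ranks} $N_1,\ldots,N_r\ge1$ is the germ at $(o,0)$ of the subscheme of $T\times\Af^{N_1+\cdots+N_r}$ given by
\begin{equation}\label{suspeq}
g_i+\lambda_{i,1}^2+\cdots+\lambda_{i,N_i}^2=0,\qquad 1\le i\le r.
\end{equation}
A system $f$ \emph{simulates} $g$ if the functions of $f$ can be divided into $r$ nonempty blocks with the following property. Every suspension of $f$ has the singularity type of the suspension of $g$ whose $i$-th rank is the sum of the ranks in the $i$-th block.
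\end{definition}

For $r=1$, suspension is the operation that defines stable equivalence of hypersurface singularities \cite[\S 11]{AGV}. Simulation is transitive. A system and its pullback by a smooth morphism simulate each other. The same holds for two systems whose functions differ by units, because units have square roots on an \'etale neighborhood and we can rescale the $\lambda$'s.

\begin{definition}\label{circuitdef}
Let $g$ be one function of a system on $T$. A \emph{circuit for $g$} is a germ $S$, smooth over $T$, with functions $f_0,\ldots,f_m$ vanishing at its marked point, that satisfies the conditions below. Here $df_l$ is the differential relative to $T$, taken at the marked point.
\begin{enumerate}[(C1)]
\item $df_1,\ldots,df_m$ are linearly independent.
\item On the subscheme $f_1=\cdots=f_m=0$, the function $f_0$ is a unit multiple of $g$.
\item A linear relation $\sum_{l=0}^m\mu_l\,df_l=0$ in which some $\mu_l$ is zero is trivial.
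\end{enumerate}
\end{definition}

\begin{lemma}\label{circuitlem}
Let $g_1,\ldots,g_r$ be a system on $T$, and let $(S_i;f_{i,0},\ldots,f_{i,m_i})$ be a circuit for $g_i$. Then the system of all the $f_{i,l}$ on $S=S_1\times_T\cdots\times_TS_r$ simulates $g$.
\end{lemma}
\begin{proof}
By (C2) we can write $f_{i,0}=u_ig_i+\sum_{l\ge1}a_{i,l}f_{i,l}$ on $S_i$, with $u_i$ a unit. As $g_i$ comes from $T$ and vanishes at $o$, we get $df_{i,0}=\sum a_{i,l}\,df_{i,l}$ at the marked point. By (C3), every $a_{i,l}$ is a unit.

Consider a suspension $\{f_{i,l}+q_{i,l}=0\}\subset S\times\Af^N$, where the $q_{i,l}$ are sums of squares in disjoint groups of the coordinates $\lambda$ of $\Af^N$. By (C1) there are functions $v_1,\ldots,v_d$ that complete the $f_{i,l}$, $l\ge1$, to \'etale coordinates of $S$ over $T$. The equations with $l\ge1$ then define a scheme $W$ on which $(v,\lambda)$ are \'etale coordinates over $T$. On $W$ the remaining equations are
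\[
g_i+u_i^{-1}q_{i,0}-\sum_{l\ge1}u_i^{-1}a_{i,l}\,q_{i,l}=0,\qquad 1\le i\le r.
\]
Pass to an \'etale neighborhood where the units $u_i^{-1}$ and $-u_i^{-1}a_{i,l}$ have square roots, and multiply each group of $\lambda$'s by the corresponding root. Since $\lambda=0$ at the marked point, we still have \'etale coordinates. In these coordinates the equations are \eqref{suspeq}, and they do not involve $v$.
\end{proof}

\subsection{Parametrization by weighted points}\label{sec1.3}
There is a projective scheme $\GrAlg(H)$ over $\ZZ$ whose points over a ring $B$ are the graded quotients $A$ of $B[x,y,z]$ with each $A_i$ locally free of rank $h_i$ \cite{HS}. The scheme $\Levalg(H)$ is the open subscheme on which all the multiplication maps
\begin{equation}\label{leveleq}
A_i\longrightarrow\Hom_B(R_{j-i},A_j)
\end{equation}
are injective on fibers. Its base change $\Levalg(H)_k$ is the scheme studied in \cite{BI}. The tangent space at $A=R/I$ is $\Hom_R(I,A)_0$.

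Let $B$ be a local ring. A \emph{weighted set} $(\Z,w)$ over $B$ consists of $n$ points $p=(p_1,p_2,1)\in B^3$ that are distinct modulo the maximal ideal, and of vectors $w_p\in B^t$ that are nonzero modulo the maximal ideal. There are evaluation maps
\begin{align*}
\ev_m&\colon R_m\to B^{\Z},& f&\mapsto (f(p))_{p\in\Z},\\
\ev^w_m&\colon (R_m)^t\to B^{\Z},& f&\mapsto (f(p)\cdot w_p)_{p\in\Z}.
\end{align*}
Both are surjective for $m\ge n-1$. We call $(\Z,w)$ \emph{flat} if $\ev_m$ and $\ev^w_m$ have free cokernels for all $m$. Fix $j\ge 2n+2$. For $0\le i\le j$ let $I_i$ be the kernel of the catalecticant map
\[
\kappa_i\colon R_i\to\Hom_B(R_{j-i},B^t),\qquad f\mapsto\Big(f'\mapsto\sum_{p\in\Z}f(p)f'(p)\,w_p\Big),
\]
and let $I_i=R_i$ for $i>j$. Then $I$ is an ideal, and we put $A(\Z,w)=R/I$.

The next lemma is a version of a familiar comparison between sets of points and Artinian algebras whose Hilbert function is constant for several degrees; see \cite{IK,Bj,Kl2}. We give a proof because we need it over Artinian rings.

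\begin{lemma}\label{pointslem}
\begin{enumerate}[A.]
\item The weighted set $(\Z,w)$ is flat if and only if every $\kappa_i$ has a free cokernel. In that case $A(\Z,w)$ is a $B$-point of $\Levalg(H)$, where
\begin{equation}\label{Heq}
h_i=\rk\ev_i\ \text{ for } i\le j-n,\qquad h_i=\rk\ev^w_{j-i}\ \text{ for } i\ge n.
\end{equation}
\item Let $B$ be Artinian with residue field $K$, and let $(\Z_0,w_0)$ be a weighted set over $K$ whose weights span $K^t$. Let $A\in\Levalg(H)(B)$ lift $A(\Z_0,w_0)$, and choose an isomorphism $A_j\cong B^t$ lifting the one given by $\kappa_j$ over $K$. Then there is a unique lift $(\Z,w)$ of $(\Z_0,w_0)$ that gives $A$ and this isomorphism. It is flat.
\end{enumerate}
\end{lemma}
\begin{proof}
A. The map $\kappa_i$ is $\ev_i$ followed by the transpose of $\ev^w_{j-i}$. For $i\le j-n$ the second factor is a split injection, and for $i\ge n$ the first factor is surjective. A matrix over a local ring has a free cokernel if and only if its transpose does. This gives the equivalence and \eqref{Heq}. In the flat case $A_i$ is identified with a direct summand of $\Hom_B(R_{j-i},B^t)$. So it is free, and \eqref{leveleq} is injective on fibers.

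B. For $i=n,n+1,n+2$ we have $A_i\otimes K=K^{\Z_0}$. Hence multiplication by $z$ gives isomorphisms $A_n\cong A_{n+1}\cong A_{n+2}$. The endomorphisms $z^{-1}x$ and $z^{-1}y$ of $A_n$ commute, as one sees after multiplying by $z^2$. Over $K$ they are diagonal, with distinct pairs of eigenvalues. Decomposing $A_n$ by its support therefore writes it as a sum of $n$ common eigenmodules, each free of rank one. The eigenvalues define the points $\Z$.

Identify $A_n$ with $B^\Z$ so that $z^n$ becomes $(1,\ldots,1)$. Then $R_n\to A_n$ is $\ev_n$. The ideal of $n$ points over a field is generated in degrees at most $n$. By Nakayama's lemma $\ker\ev_j=R_{j-n}\ker\ev_n$, and this maps to zero in $A_j$. So $R_j\to A_j\cong B^t$ factors uniquely through $\ev_j$, which defines the weights $w_p$. The maps \eqref{leveleq} are split injections, so $A=A(\Z,w)$ and each $\kappa_i$ has a free cokernel. Any lift that gives $A$ and the chosen isomorphism is recovered by this construction, which proves uniqueness.
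\end{proof}

\subsection{Questions and results}\label{sec1.4}
Boij and Iarrobino \cite[\S1.4]{BI} ask for a description of $\Levalg(H)$, of its Betti strata and of their components. They ask in particular how these relate to families of points and curves. We consider three forms of this problem, for a fixed type $t\ge2$ in three variables.
\begin{enumerate}[i.]
\item Which local equations can $\Levalg(H)$ have?
\item Are they any simpler at points where $\Levalg(H)$ is reduced and irreducible?
\item Do the unobstructed algebras, at least, have a rational parametrization determined by their Betti numbers?
\end{enumerate}

\subsubsection{Results.}
Our main result, Theorem~\ref{mainthm}, answers the first question up to suspension: \emph{for every $t\ge2$ and every system, some suspension of the system has the singularity type of a point of $\Levalg(H)$ with $H=(1,3,\ldots,t)$.} This is a statement about the scheme structure. At the points that we construct, $\Levalg(H)_k$ is a factorial complete intersection, so the second question has a negative answer (Corollary~\ref{hypcor}). The strata of constant tangent space dimension satisfy Murphy's law over $\ZZ[1/2]$ in its original form (Corollary~\ref{stratacor}). We do not prove that form of the law for $\Levalg(H)$ itself; see Remark~\ref{endrmk}.

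The idea is that the two halves of $H$ in \eqref{Heq} can impose different conditions on one set $\Z$. The lower half will force $\Z$ onto a first family of plane curves, and the upper half onto a second family. A point that belongs to a curve of each family must then remain an intersection point of the two. Theorem~\ref{modelthm} says that, up to smooth factors, this is all that $\Levalg(H)$ records. It already gives a negative answer to the third question (Theorem~\ref{compthm}). That a Hilbert function can force points onto curves goes back to E.~Davis \cite{Da}; see also \cite{BGM}.

The curves themselves move freely, so no incidence among them is imposed, and Mn\"ev's theorem does not apply. However, marking an intersection point of a line and a conic extracts a square root of the equation of tangency. Dependent tangencies therefore give singularities. A similar effect was found by D.~Burns and J.~Wahl \cite{BW} for resolutions of nodal surfaces. In Section~\ref{sec2.3} we arrange the tangencies so that the square roots add up to the quadratic forms in \eqref{suspeq}. As in \cite{Mn,LV}, arithmetic is encoded by von Staudt's constructions. The additional task is to make every step a circuit.

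\section{Families $\Levalg(H)$ with prescribed singularities}
The characteristic of $k$ is arbitrary in Sections~\ref{sec2.1} and~\ref{sec2.2}, unless stated otherwise. It is different from two in Sections~\ref{sec2.3} and~\ref{sec2.4}. We fix the type $t\ge2$.

\subsection{The family attached to a configuration of curves.}\label{sec2.1}
Fix $a,b\ge1$, put $s=a+b$, and fix positive degrees $\delta_1,\ldots,\delta_s$ with sum $\Delta$. Fix a finite set $E$, and for each $e\in E$ two indices $1\le\alpha(e)\le a<\beta(e)\le s$. Consider plane curves $C_i=\{c_i=0\}$ of degrees $\delta_i$ and points $p_e\in\PP^2$, subject to the equations
\begin{equation}\label{Yeq}
c_{\alpha(e)}(p_e)=c_{\beta(e)}(p_e)=0,\qquad e\in E.
\end{equation}
These define a closed subscheme of a product of projective spaces over $\ZZ$. Let $\Y$ be its open subscheme where the curves are smooth and distinct, the points are distinct and off the line $z=0$, and each $p_e$ lies on only two of the curves. We call $C_1,\ldots,C_a$ the \emph{first family}, the other curves the \emph{second family}, and the $p_e$ the \emph{shared points}.

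Put $n_i=2s-i$, so that
\begin{equation}\label{slopeeq}
n_1>n_2>\cdots>n_s>n_1/t.
\end{equation}
The last inequality is where we use $t\ge2$. Let $\nu$ be a large integer. On each $C_i$ choose $\nu n_i\delta_i$ further points, the \emph{free points}. They are to be distinct, off the other curves, and off the line $z=0$. Let $\Z$ be the set of all shared and free points. Give each point on a curve of the second family a weight $w_p=(\theta_p,0,\ldots,0)$ with $\theta_p$ invertible. Give each remaining point an arbitrary nonzero weight in $\Af^t$. These choices are parametrized by a scheme $\cP_0$, which is smooth over $\Y$ with geometrically irreducible fibers.

We study the two evaluation maps together, each by means of an ordering of the curves and a chain $F_0\supset F_1\supset\cdots\supset F_s$ of graded free modules.
\begin{enumerate}[(I)]
\item For $\ev$, the order is $C_1,\ldots,C_s$, and $F_i=c_1\cdots c_iR$.
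\item For $\ev^w$, the order is $C_{a+1},\ldots,C_s,C_1,\ldots,C_a$, and
\[
F_i=c_{a+1}\cdots c_{a+i}R\oplus R^{t-1}\ \ (0\le i\le b),\qquad F_{b+i}=c_1\cdots c_iF_b\ \ (1\le i\le a).
\]
\end{enumerate}
In either case write $\varepsilon_m\colon(F_0)_m\to B^\Z$ for the evaluation map. Let $\Z_i$ be the set of points of $\Z$ on the $i$-th curve of the ordering and on no earlier curve. Then $\varepsilon(F_i)$ vanishes on $\Z_{\le i}=\Z_1\cup\cdots\cup\Z_i$, so there are induced maps
\[
\varepsilon_{i,m}\colon(F_{i-1}/F_i)_m\longrightarrow B^{\Z_i}.
\]
Let $\cP\subset\cP_0$ be the locus where all $\varepsilon_{i,m}$ have maximal rank, in both cases. It is open, since these maps are always surjective for $m\ge\Delta+|\Z|$.

The module $F_{i-1}/F_i$ is free over the coordinate ring of the $i$-th curve, with generators of degree at most $\Delta$. Its rank is $t$ for $i>b$ in case (II), and one otherwise. If this rank is $\tau$ and the curve has degree $\delta$, its Hilbert function is $\tau\delta m+O(1)$ for $m\ge0$. So at a point of $\cP$ the map $\varepsilon_{i,m}$ passes from injective to surjective at $m=\sigma_i\nu+O(1)$, where the error is bounded independently of $\nu$, and
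\[
(\sigma_1,\ldots,\sigma_s)=
\begin{cases}
(n_1,\ldots,n_s)&\text{in case (I)},\\
(n_{a+1},\ldots,n_s,n_1/t,\ldots,n_a/t)&\text{in case (II)}.
\end{cases}
\]
Both sequences are strictly decreasing, by \eqref{slopeeq}. For $1\le i<s$ put $m_i=\lfloor(\sigma_i+\sigma_{i+1})\nu/2\rfloor$. For large $\nu$ we have $m_1>\cdots>m_{s-1}\ge\Delta$, and at every point of $\cP$
\begin{equation}\label{gapeq}
\varepsilon_{l,m}\ \text{ is }\
\begin{cases}
\text{injective}&\text{if } l\le i\text{ and } m\le m_i+1,\\
\text{surjective}&\text{if } l>i\text{ and } m\ge m_i-1.
\end{cases}
\end{equation}

\begin{lemma}\label{flatlem}
For large $\nu$ the morphism $\cP\to\Y$ is surjective. The weighted set given by any point of $\cP$ over a local ring is flat. The ranks of $\ev_m$ and $\ev_m^w$ depend only on $m,t,\nu,a$, the degrees $\delta_i$, and the number of shared points on each curve.
\end{lemma}
\begin{proof}
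The geometric fibers of $\cP_0\to\Y$ are irreducible. So for surjectivity it suffices to give one map $\varepsilon_{i,m}$ at a time maximal rank. The $i$-th curve is integral, so a nonzero element of $F_{i-1}/F_i$ has a nonzero value at a general point of it with a general weight of the permitted form. Thus each general free point lowers the dimension of the kernel by one, until the kernel is zero. If $m<\Delta+|E|$, the free points alone make $\varepsilon_{i,m}$ injective, as $\nu$ is large. If $m\ge\Delta+|E|$, the shared points in $\Z_i$ impose independent conditions, and adding the free points one at a time preserves maximal rank.

Now work over a local ring $B$, and fix $m$. By \eqref{gapeq} and maximal rank there is an $i$, $0\le i\le s$, such that $\varepsilon_{l,m}$ is a split injection for $l\le i$ and is surjective for $l>i$. Then $\varepsilon_m$ maps $(F_i)_m$ onto $B^{\Z_{>i}}$, and induces a split injection $(F_0/F_i)_m\to B^{\Z_{\le i}}$. Hence its cokernel is free, and its rank is $\sum_l\min\{\rk(F_{l-1}/F_l)_m,|\Z_l|\}$.
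\end{proof}

The next lemma is a converse: flatness alone keeps the points on curves.

\begin{lemma}\label{curveslem}
Let $B$ be a local Artinian ring with residue field $K$. Take a $K$-point of $\cP$, and let $(\Z,w)$ be any flat weighted set over $B$ that lifts its weighted set. Then each $c_i$ lifts to a form over $B$ that vanishes at the lifts of all the shared and free points of $C_i$. Moreover there are $\gamma_2,\ldots,\gamma_t\in B$ such that $w_p$ is a unit multiple of $(1,\gamma_2,\ldots,\gamma_t)$ for every point $p$ on the second family.
\end{lemma}
\begin{proof}
Consider either case (I) or case (II), and fix $1\le i<s$. Let $\tau$ be the rank of $F_0$, and put $m=m_i$. Over $K$ the sheaf $(F_0/F_i)^\sim$ on $\PP^2$ is supported on the first $i$ curves, which avoid $\Z_{>i}$. So there are exact sequences
\begin{gather*}
0\to\cN\to\cO^\tau\to(F_0/F_i)^\sim\oplus\cO_{\Z_{>i}}\to0,\\
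0\to\cN\to\widetilde{F_i}\to\cO_{\Z_{>i}}\to0,
\end{gather*}
with the same kernel $\cN$. The surjectivity in \eqref{gapeq} gives $H^1(\cN(m-1))=0$. Since $m\ge\Delta$, we also have $H^2(\cN(m-2))=0$. Thus $\cN$ is $m$-regular. It follows that the module $N=\bigoplus_{l\ge m}H^0(\cN(l))$ is generated in degree $m$, and that its relations are generated by linear ones \cite{EG}. By the injectivity in \eqref{gapeq}, $N_l=\ker\varepsilon_l$ for $l=m,m+1$.

For $l=m,m+1$ let $N'_l$ be the kernel of $\varepsilon_l$ over $B$. Since the cokernel of $\varepsilon_l$ is free, $N'_l$ is a free direct summand lifting $N_l$. The multiplication $R_1\otimes N'_m\to N'_{m+1}$ is surjective by Nakayama's lemma, so it splits. Hence the linear relations among the generators of $N$, and therefore all their relations, lift to $B$. By the criterion for flatness in terms of lifting relations \cite[Part 1, \S3]{Ar}, the module $R^\tau/RN'_m$ is flat over $B$.

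The sheaf of this module splits according to its support. Let $\cG_i$ be the summand supported on the first $i$ curves. It is a $B$-flat quotient of $\cO^\tau$ that lifts $(F_0/F_i)^\sim$. Evaluation at a point of $\Z_{\le i}$ kills $N'_m$, so it factors through $\cG_i$. For $i\ge2$ the quotient $\cG_{i-1}$ also factors through $\cG_i$, because $R_{m_{i-1}-m_i}\ker\varepsilon_{m_i}\subset\ker\varepsilon_{m_{i-1}}$.

Take case (I) and $i\le a$. A flat deformation of a plane curve is defined by a form. So $\cG_i=\cO/(f_i)$ for a form $f_i$ lifting $c_1\cdots c_i$, and $f_{i-1}$ divides $f_i$, where $f_0=1$. At a point of $\Z_i$ the value of $f_i$ is zero and the value of $f_{i-1}$ is a unit. Hence $f_i/f_{i-1}$ is a lift of $c_i$ that vanishes on $\Z_i$. In this case $\Z_i$ contains all the shared and free points of $C_i$.

Take case (II) and $i\le b$. By Nakayama's lemma $\cG_i$ is generated by the first basis vector $\mathbf e_1$ of $\cO^t$. So $\cG_i\cong\cO/(f_i')$ for a form $f_i'$ lifting $c_{a+1}\cdots c_{a+i}$. The first coordinate of $w_p$ is a unit for $p\in\Z_{\le b}$. The argument of the last paragraph therefore gives the required lifts of $c_{a+1},\ldots,c_s$. Finally $H^0(\cO/(f'_b))=B$, so $\mathbf e_l=\gamma_l\mathbf e_1$ in $\cG_b$ for some $\gamma_l\in B$. Evaluating this relation at the points of $\Z_{\le b}$ gives the claim about the weights.
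\end{proof}

Fix $\nu$ large, and fix $j\ge2|\Z|+2$. By Lemmas~\ref{pointslem} and~\ref{flatlem}, the algebras $A(\Z,w)$ define a morphism
\[
\Phi\colon\cP\longrightarrow\Levalg(H),
\]
with $H$ given by \eqref{Heq}. The maps $\ev_1$ and $\ev_0^w$ are injective, so $H=(1,3,\ldots,t)$.

\begin{theorem}\label{modelthm}
The morphism $\cP\to\Y$ is smooth and surjective, and the morphism $\Phi\colon\cP\to\Levalg(H)$ is smooth. In particular every singularity type of $\Y$ occurs on $\Levalg(H)$.
\end{theorem}
\begin{proof}
Only the smoothness of $\Phi$ remains to be shown. We check the infinitesimal lifting criterion. Let $B\to B'$ be a surjection of local Artinian rings, let $\pi'\in\cP(B')$, and let $A\in\Levalg(H)(B)$ lift $A'=\Phi(\pi')$. Lift the isomorphism $A'_j\cong(B')^t$ to $A_j\cong B^t$. Lemma~\ref{pointslem}B gives a flat weighted set $(\Z,w)$ over $B$ with $A=A(\Z,w)$. By uniqueness it lifts the weighted set of $\pi'$.

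Apply Lemma~\ref{curveslem}. The $\gamma_l$ map to zero in $B'$. After a change of basis of $B^t$ that is the identity over $B'$, we may assume that they are zero. The forms given by the lemma, together with $(\Z,w)$, now define a point $\pi\in\cP(B)$ with $\Phi(\pi)=A$.

It remains to see that the curves of $\pi$ lift the curves $\{c_i'=0\}$ of $\pi'$. There are more than $\delta_i^2$ free points on $C_i$. By B\'ezout's theorem, evaluation at these points is injective on $R_{\delta_i}/(c_i')$ over the residue field, and hence over $B'$. So a form of degree $\delta_i$ over $B'$ that vanishes at them is a multiple of $c'_i$. Thus $\pi$ lifts $\pi'$.
\end{proof}

\subsection{Generically smooth components.}\label{sec2.2}
We first apply Theorem~\ref{modelthm} when $\Y$ is smooth. Part A below extends the unboundedness of the number of components, proved in \cite{BI} for type three, to every type $t\ge2$ and to a single Betti stratum. In part B, the use of moduli of curves follows G.~Farkas, R.~Pandharipande and A.~Sammartano \cite{FPS}, who found irrational components of Hilbert schemes of points in twelve or more variables.

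\begin{theorem}\label{compthm}
Let $t\ge2$.
\begin{enumerate}[A.]
\item For every $a\ge1$ there is an $H=(1,3,\ldots,t)$ such that $\Levalg(H)_k$ has at least $a!$ generically smooth components whose general members all have the same graded Betti numbers.
\item If $k$ has characteristic zero, there is an $H=(1,3,\ldots,t)$ such that $\Levalg(H)_k$ has a generically smooth component that is not rationally connected, and hence not unirational.
\end{enumerate}
\end{theorem}
\begin{proof}
A. Let each family consist of $a$ lines. For a permutation $\rho$ of $\{1,\ldots,a\}$, take the points $C_i\cap C_{a+\rho(i)}$ as the shared points. Use the same $\nu$ and $j$ for all $\rho$. Then $H$ does not depend on $\rho$, by Lemma~\ref{flatlem}. Each $\cP_k$ is smooth and irreducible, so its image $U_\rho$ is a smooth irreducible open subset of $\Levalg(H)_k$.

An algebra $A=R/I$ in $U_\rho$ determines $\Z$ as the zero locus of $I_n$, where $n=|\Z|$. The line $C_i$ is the only line containing exactly $\nu n_i+1$ points of $\Z$, since a line outside the configuration contains at most $2a$. So $A$ determines $\rho$. The $U_\rho$ are therefore disjoint, and their closures are distinct components.

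We now compute Betti numbers. In either case (I) or (II), the kernel of $\bigoplus_m\varepsilon_m$ is filtered by its intersections with the $F_i$. If $\varepsilon_{i,m}$ is not injective, then $\varepsilon_{l,m}$ is surjective for all $l>i$. So the graded pieces of this filtration are $F_s$ and the modules $M_i=\bigoplus_m\ker\varepsilon_{i,m}$. The form $z$ is a nonzerodivisor on $(F_{i-1}/F_i)/M_i$, so $M_i$ is free over the coordinate ring of the $i$-th line. Its Betti numbers are thus determined by its Hilbert function, and they lie in degrees $\sigma_i\nu+O(1)$. For large $\nu$ the Betti numbers of different pieces lie in different degrees, so they add. Hence the Betti numbers of the images of $\ev$ and $\ev^w$ depend neither on $\rho$ nor on $A$.

In degrees at most $j-n$, the first image agrees with $A$. The second agrees in these degrees with the dual module $\Hom_k(A,k)$, shifted to begin in degree zero. Computing with the Koszul complex, we see that the first determines the rows of the Betti table of $A$ up to $j-n-1$, and the second the rows from $n+1$ on. These are all the rows.

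B. Let the first family be one cubic, and the second eleven lines, with one shared point on each line. Then $\Y_k$ is smooth and irreducible: one chooses the cubic, eleven points on it, and a line through each point. So $U=\Phi(\cP_k)$ is smooth, irreducible and open. As in part A, an algebra in $U$ determines the ordered lines, and then the cubic and the shared points. The dominant morphism from $\cP_k$ to the coarse moduli space $M_{1,11}$ of pointed curves of genus one is thus constant on the fibers of $\Phi$. It descends to $U$, as $\Phi$ is smooth and $U$ is reduced. But $\overline M_{1,11}$ has Kodaira dimension zero \cite{BF}, so it is not dominated by a rationally connected variety.
\end{proof}

\subsection{Configurations of lines and conics.}\label{sec2.3}
We now construct singular points of $\Y$. The next three lemmas replace an arbitrary system first by sums and products, then by collinearities, and then by tangencies. We speak of the equation $f=0$ and the function $f$ interchangeably.

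A \emph{gate} is an equation between coordinates $\xi,\eta,\zeta$ of an affine space, of one of two kinds. The first is $\zeta=\xi+\eta$, with $\xi,\eta\ne0$ at the marked point. The second is $\zeta=\xi\eta$, with $\xi,\eta\notin\{0,1\}$ at the marked point. In both cases $\zeta\ne\xi$ and $\zeta\ne\eta$ there.

\begin{lemma}\label{gatelem}
Every system is simulated by a system of gates.
\end{lemma}
\begin{proof}
Let the system be $g_1,\ldots,g_r$ on $T$. By the local structure of smooth morphisms, we may take $T$ open in a hypersurface $\{e(u,u')=0\}\subset\Af^d\times\Af^1$, where $e$ has integer coefficients and $\partial e/\partial u'$ is a unit on $T$. Up to units, the $g_i$ are integer polynomials in $u,u'$. For each $i$ take a new coordinate $u'_i$, with the same value as $u'$ at the marked point. Put $f_1=e(u,u_i')$. Let $f_0$ be $g_i(u,u_i')$ or $g_i(u,u_i')+f_1$, chosen so that $\partial f_0/\partial u_i'\ne0$ at the marked point. Near that point $f_1=0$ is equivalent to $u_i'=u'$, so this is a circuit for $g_i$. The resulting system on $T\times\Af^r$ is an \'etale pullback from $\Af^{d+r}$. By Lemma~\ref{circuitlem} we may therefore assume that $T$ is an affine space with coordinates $u_l$, and that the $g_i$ are integer polynomials.

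Substitute $u_l=\xi_l-\xi_l'$, and choose the marked point so that $\xi_l,\xi_l'\notin\{0,1\}$. Adjoin two more coordinates $v,v'$ with general values, and replace $g_i$ by $vg_i$. Write $vg_i$ as a difference of two sums of monomials with coefficient one, allowing repetitions. Add the monomial $v$ to both sums, so that neither is empty.

Compute each occurrence of a monomial separately, by starting from $v$ and multiplying by one $\xi_l$ or $\xi_l'$ at a time. Then compute each of the two sums by starting from $v'$ and adding one monomial at a time. Introduce a new coordinate for the result of each operation, except that the two totals share one coordinate. Since $v$ and $v'$ are general, each operation is a gate.

These gates form a circuit for $vg_i$, with the last addition as $f_0$. Indeed the other gates solve successively for the new coordinates, and $f_0$ then becomes $\pm vg_i$. This gives (C1) and (C2). Each new coordinate occurs in exactly two gates, with a nonzero partial derivative in each. So in a linear relation, the coefficients of these two gates vanish together. The new coordinates connect all the gates of the block, which gives (C3). Now apply Lemma~\ref{circuitlem}.
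\end{proof}

Write $[PP'P'']$ for the determinant of three points of $\PP^2$. It is defined locally up to a unit. A \emph{collinearity system} is a system of such determinants on a power of $\PP^2$, whose marked point is a tuple of distinct points. Each of its equations has a \emph{line}, the one through its three points at the marked point.

Suppose that a block of such equations involves some new points, besides the points of the base. Condition (C3) holds in the following situation.
\begin{itemize}
\item[$(*)$] Each new point occurs in exactly three equations of the block, and their lines are distinct. Any two equations are joined by a chain in which consecutive equations share a new point.
\end{itemize}
To see this, differentiate with respect to a new point. Its three equations give three pairwise independent covectors, the conormals of the three lines. So in a linear relation, if one of the three coefficients is zero then all three are. Vanishing then spreads along the chains.

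\begin{lemma}\label{collem}
Every system of gates is simulated by a collinearity system whose equations have distinct lines.
\end{lemma}
\begin{proof}
We first ignore the condition on the lines. Take four points $V,W,O,U$ in general position, and for each coordinate $\xi$ a point $P_\xi$ off the line $VW$. There is a unique projective coordinate system with
\[
V=(0:1:0),\quad W=(1:0:0),\quad O=(0:0:1),\quad U=(1:1:1).
\]
The \emph{abscissa} of a point other than $V$ is $x/z\in\PP^1$. Thus $O,U,W$ have abscissas $0,1,\infty$, and $[VPQ]=0$ says that $P$ and $Q$ have the same abscissa. Taking the abscissas of the $P_\xi$ is a smooth morphism to the affine space of the gates. We pull the gates back along it, and choose the marked point so that all the points are distinct.

For each gate introduce six new points $Q_{il}$, indexed by the pairs in $\{1,2,3,4\}$. Impose four equations, saying that the three points with a given index are collinear. Impose also the six equations $[VPQ_{il}]=0$, with $P$ as in Table~\ref{gatetable}. Let $f_0$ be the one among these six that involves $Q_{12}$.

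\begin{table}[htb]
\begin{center}
\begin{tabular}{|l|cccccc|}
\hline
 & $Q_{14}$ & $Q_{23}$ & $Q_{24}$ & $Q_{34}$ & $Q_{13}$ & $Q_{12}$\\ \hline
$\zeta=\xi+\eta$ & $P_\xi$ & $P_\eta$ & $P_\zeta$ & $W$ & $O$ & $W$\\
$\zeta=\xi\eta$ & $P_\xi$ & $P_\eta$ & $P_\zeta$ & $W$ & $U$ & $O$\\ \hline
\end{tabular}
\caption{The point that has the same abscissa as $Q_{il}$.}\label{gatetable}
\end{center}
\end{table}

Near a complete quadrilateral whose sides miss $V$, the first four equations say that the $Q_{il}$ are the pairwise intersections of four lines $y=\varphi_i(x)$. Let $\epsilon=0$ for a sum and $\epsilon=1$ for a product. The five abscissa equations other than $f_0$ are then equivalent to
\[
\varphi_1=\varphi_4+\theta\,\frac{x-\xi}{\epsilon-\xi},\qquad
\varphi_2=\varphi_4+\theta\,\frac{x-\zeta}{\eta-\zeta},\qquad
\varphi_3=\varphi_4+\theta,
\]
with $\varphi_4$ arbitrary and $\theta$ a unit. The denominators are units by the definition of a gate. Since $\xi\ne\zeta$ and $\eta\ne\epsilon$, the four lines are distinct and no three are concurrent. So these nine equations in twelve unknowns define a scheme smooth of relative dimension three, which gives (C1).

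For a sum, $f_0=0$ says that $\varphi_1-\varphi_2$ has slope zero. For a product, it says that $\varphi_1-\varphi_2$ has constant term zero. These two quantities are
\[
\theta\,\frac{\zeta-\xi-\eta}{\xi(\eta-\zeta)}\qquad\text{and}\qquad
\theta\,\frac{\zeta-\xi\eta}{(1-\xi)(\eta-\zeta)},
\]
which gives (C2). Each $Q_{il}$ lies on two sides and on one line through $V$, so $(*)$ holds. A general choice of $\varphi_4$ makes the new points distinct from all points chosen before. By Lemma~\ref{circuitlem}, the gates are simulated by a collinearity system.

To make the lines distinct we use Desargues' theorem. For each equation $[P_1P_2P_3]=0$ of this system, introduce seven new points $G,Q_1,Q_2,Q_3,Q_1',Q_2',Q_3'$ and the nine determinants
\begin{gather*}
[P_1Q_2Q_3],\quad[P_2Q_3Q_1],\quad[P_3Q_1Q_2],\qquad [GQ_iQ_i']\ \ (i=1,2,3),\\
[P_1Q_2'Q_3'],\quad[P_2Q_3'Q_1'],\quad f_0=[P_3Q_1'Q_2'].
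\end{gather*}
For the marked point, work in the affine plane with $P_1P_2P_3$ as its line at infinity. Take a triangle $Q_1Q_2Q_3$ with sides in the three given directions, and a point $G$ on none of its sides. Let $Q_1'Q_2'Q_3'$ be the image of the triangle under a dilation with center $G$ and ratio different from $0$ and $1$. The seven points are distinct, and so are the nine lines. Hence $(*)$ holds. After a general translation, these points and lines also differ from all those chosen before.

The eight equations other than $f_0$ are solved as follows. Choose $G$ and $Q_3$ freely, then $Q_2$ on $P_1Q_3$, and $Q_3'$ on $GQ_3$. Then obtain $Q_1,Q_2',Q_1'$ in turn as intersections of two distinct lines. This gives (C1). On the scheme of solutions, choose vectors representing the points so that $Q_i'=G+Q_i$. Up to units we then have $P_1=Q_2-Q_3$ and $P_2=Q_3-Q_1$. Write $P_3=\mu Q_1+\mu'Q_2$. Then
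\[
[P_1P_2P_3]=(\mu+\mu')[Q_1Q_2Q_3],\qquad f_0=-(\mu+\mu')[Q_1Q_2G].
\]
Both determinants on the right are units, which gives (C2). A second application of Lemma~\ref{circuitlem} completes the proof.
\end{proof}

\begin{lemma}\label{coniclem}
Suppose that the equations of a collinearity system have distinct lines. Then its suspension of ranks $6,\ldots,6$ has the singularity type of a point of some scheme $\Y$ whose first family consists of conics and whose second family consists of lines.
\end{lemma}
\begin{proof}
The action of $\GL_3$ is a smooth morphism and changes the determinants by units. So we may move the marked configuration by any element of $\GL_3(k)$. Equivalently, we may take the coordinate triangle to be general. Then the points $P=(P_1:P_2:P_3)$ and the lines $\ell=(\ell_1:\ell_2:\ell_3)$ of the system have no zero coordinate.

We apply the standard quadratic transformation, with values in the dual plane. Let $X_1,X_2,X_3$ be the dual coordinates. To a point $P$ associate the line $L_P$ with coordinates $(P_1^{-1}:P_2^{-1}:P_3^{-1})$. To a line $\ell$ associate the smooth conic
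\[
\Gamma_\ell\colon\ \ell_1X_2X_3+\ell_2X_1X_3+\ell_3X_1X_2=0
\]
in the dual plane, and its dual conic
\begin{equation}\label{coniceq}
C_\ell\colon\ \sum_i\ell_i^2x_i^2-2\sum_{i<l}\ell_i\ell_l\,x_ix_l=0,\qquad (x_1,x_2,x_3)=(x,y,z).
\end{equation}
Let the first family consist of the $C_\ell$, and the second of the $L_P$ and the three coordinate lines. These curves are distinct. If $\ell$ is the line of the equation $[PP'P'']=0$, then $C_\ell$ is tangent to $L_P,L_{P'},L_{P''}$ and to the three coordinate lines. We take these six points of contact, for each $\ell$, as the shared points.

We claim that each shared point lies on only two of the curves. This also shows that the shared points are distinct. The claim amounts to finitely many open conditions on the coordinate triangle, so it suffices to satisfy them one at a time.

The point of contact of $C_\ell$ and $L_P$ is $q=(\ell_1P_1^2:\ell_2P_2^2:\ell_3P_3^2)$. It lies on no coordinate line. The conic $D=\{q_1yz+q_2xz+q_3xy=0\}$ is the unique conic through the vertices of the triangle that is tangent to $\ell$ at $P$. We have $q\in L_{P'}$ if and only if $P'\in D$. By the symmetry of \eqref{coniceq} in $\ell$ and $x$, we have $q\in C_{\ell'}$ if and only if $\ell'$ is tangent to $D$. A general conic tangent to $\ell$ at $P$ is smooth, misses the other points of the system, and is transversal to its other lines. Three general points on such a conic give a suitable triangle.

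The point of contact of $C_\ell$ and $x=0$ is $q=(0:\ell_3:\ell_2)$. It lies on no other coordinate line. For $\ell'\ne\ell$, it lies on $C_{\ell'}$ only if $\ell\cap\ell'$ is on the line $x=0$. It lies on $L_{P'}$ only if $P'$ is on the line joining $(1:0:0)$ to $\ell\cap\{x=0\}$. Both are avoided by choosing first the side $x=0$ and then the opposite vertex generally. The other two sides are treated in the same way. This proves the claim. After a final change of coordinates, which moves the shared points off $z=0$, we have a point of $\Y$.

It remains to find the equations of $\Y$ at this point. Let $T$ be the space of all choices of the lines in the second family. For each equation $[PP'P'']=0$, let $g$ be the $6\times6$ determinant on $T$ that vanishes when the six corresponding lines lie on a conic of the dual plane. The morphism that sends $(\gamma,(P))$, with $\gamma\in\GL_3$, to the images under $\gamma$ of the coordinate lines and of the $L_P$ is smooth. The pullback of $g$ along it is a unit multiple of $[PP'P'']$, since $(X_2X_3:X_1X_3:X_1X_2)=P$ at $L_P$. So the suspensions of the system of the $g$'s have the same singularity types as those of the given system.

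For each $g$, adjoin a variable smooth conic $\Gamma$ of the dual plane, marked at $\Gamma_\ell$. Consider the six functions $\Gamma(L)$, where $L$ runs through the six lines. Any five points of a smooth conic impose independent conditions on conics. So any five of the six relative differentials are independent, which gives (C1) and (C3). Cramer's rule gives (C2). By Lemma~\ref{circuitlem}, the suspension of ranks $6,\ldots,6$ of the given system has the singularity type of the suspension of ranks $1,\ldots,1$ of the system of all the $\Gamma(L)$.

Over $\ZZ[1/2]$, duality identifies smooth conics $\Gamma$ with smooth conics $C$. Take an affine coordinate $u$ on the variable line $L$, near its point of contact with $C$. The equation of $C$ restricts to $\mu u^2+\mu'u+\mu''$, with $\mu$ a unit. Put $\lambda=2\mu u+\mu'$. The equations \eqref{Yeq} for this shared point become
\[
\lambda^2=(\mu')^2-4\mu\mu'',
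\]
and the discriminant on the right is a unit multiple of $\Gamma(L)$. So $\Y$ has the singularity type of that last suspension.
\end{proof}

\subsection{Murphy's law up to suspension.}\label{sec2.4}
We can now prove the main theorem.

\begin{theorem}\label{mainthm}
Let $t\ge2$. Let $T$ be smooth over $\ZZ[1/2]$, and let $g_1,\ldots,g_r$ be any functions on $T$ that vanish at a point $o\in T(k)$. Then there are a Hilbert function $H=(1,3,\ldots,t)$, a level quotient $A$ of $k[x,y,z]$ with this Hilbert function, and positive multiples $N_1,\ldots,N_r$ of six, with the following property. The germ of $\Levalg(H)$ at $A$ has the singularity type of the germ at $(o,0)$ of
\[
\{\,g_i+\lambda_{i,1}^2+\cdots+\lambda_{i,N_i}^2=0,\ \ 1\le i\le r\,\}\subset T\times\Af^{N_1+\cdots+N_r}.
\]
\end{theorem}
\begin{proof}
By Lemmas~\ref{gatelem} and~\ref{collem}, the system $g$ is simulated by a collinearity system with distinct lines. The suspension of ranks $6,\ldots,6$ of the latter thus has the singularity type of a suspension of $g$ whose ranks are positive multiples of six. By Lemma~\ref{coniclem} this singularity type occurs on some $\Y$. By Theorem~\ref{modelthm} it occurs on some $\Levalg(H)$ of type $t$.
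\end{proof}

\begin{corollary}\label{hypcor}
Let $t\ge2$.
\begin{enumerate}[A.]
\item At each algebra $A$ given by Theorem~\ref{mainthm}, the local ring of $\Levalg(H)_k$ is a factorial complete intersection.
\item Let $k=\overline{\mathbb Q}$, and let $g\in k[u_1,\ldots,u_d]$ vanish at the origin. Then there is a height three level algebra $A$ of type $t$, and an even number $N$, such that the complete local ring of $\Levalg(H)_k$ at $A$ and the ring
\[
k[[u_1,\ldots,u_d,\lambda_1,\ldots,\lambda_N]]/(g+\lambda_1^2+\cdots+\lambda_N^2)
\]
become isomorphic after adjoining power series variables to each.
\item Let $k$ have odd characteristic $p$. Then some height three level algebra of type $t$ over $k$ has no flat graded lifting to $W(k)/p^2$, but has one to $W(k)[\sqrt{-p}\,]$.
\end{enumerate}
\end{corollary}
\begin{proof}
A. Over $k$, the fibers of the suspension over $T_k$ are products of quadrics of dimensions $N_i-1$. So it is a complete intersection. It is smooth except where $\lambda_{i,1}=\cdots=\lambda_{i,N_i}=0$ for some $i$, and that locus has codimension at least $N_i-1\ge5$. Being a complete intersection that is regular in codimension four depends only on the singularity type. By Grothendieck's theorem \cite[XI, Corollaire 3.14]{SGA2}, a local complete intersection that is regular in codimension three is factorial.

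B. The coefficients of $g$ lie in a localization of the ring of integers of a number field that is \'etale over $\ZZ[1/2]$. Apply the theorem with $T$ the affine $d$-space over this ring, and change base to $k$. A smooth morphism of germs over $k$ adjoins power series variables to the complete local ring.

C. Take $T=\operatorname{Spec}\ZZ[1/2]$ and $g=p$. The origin of $p+\sum\lambda_l^2=0$ does not lift to $W(k)/p^2$, since there each $\lambda_l^2$ would be zero. It does lift to $W(k)[\sqrt{-p}\,]$. The existence of a lifting to a given complete local ring with residue field $k$ depends only on the singularity type.
\end{proof}

\noindent\textbf{Note.} Adding an even number of squares to $g$ changes neither the algebra $k[[u]]/(g,\partial g)$, nor the stable category of matrix factorizations \cite{Kn}. For an isolated singularity it also preserves the vanishing cohomology and its monodromy \cite{ST}. So part B realizes each of these invariants, for any such $g$, on a transversal slice of a type two family.
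\medskip

There is also a consequence in which no squares appear. For each $d$, the locus in $\Levalg(H)$ where $\dim\Hom_R(I,A)_0=d$ is a locally closed subscheme, defined by the Fitting ideals of $\Omega_{\Levalg(H)/\ZZ}$. We call it a \emph{tangent stratum}.

\begin{corollary}\label{stratacor}
Let $t\ge2$. Every germ of finite type over $\ZZ[1/2]$, reduced or not, has the singularity type of a point on a tangent stratum of some $\Levalg(H)$ with $H=(1,3,\ldots,t)$.
\end{corollary}
\begin{proof}
Let the germ be defined by $g_1,\ldots,g_r$ in an affine space. Adjoin a coordinate $v$ that vanishes at the marked point, and apply Theorem~\ref{mainthm} to the system $v^2,vg_1,\ldots,vg_r$. The Jacobian matrix of the suspension is zero at the marked point. So the Fitting stratum through that point is defined in the suspension by the entries of this matrix. They generate the ideal $(v,\lambda,g_1,\ldots,g_r)$, and the stratum is the given germ. Fitting strata of the sheaf of differentials are compatible with smooth morphisms, so the tangent stratum through $A$ has the same singularity type.
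\end{proof}

\begin{remark}\label{endrmk}
The hypotheses of three variables and type at least two cannot be lowered, by the smoothness results recalled in Section~\ref{sec1.1}. In two other respects Theorem~\ref{mainthm} falls short of Murphy's law in the form given in \cite{Va}. Characteristic two is excluded, because duality of conics and the extraction of square roots both fail there. More seriously, our method cannot remove the squares: every scheme $\Y$ is a local complete intersection, and each tangency contributes one square. It would be interesting to know whether every singularity over $\mathbb Q$ occurs on some $\Levalg(H)$ in three variables without suspension, or at least whether the ranks $N_i$ can be bounded independently of the system.
\end{remark}

\end{document}
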